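# A short proof of Hill's theorem on square-zero extensions of Tambara functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill proved that the Mackey functor objects in Tambara functors over $R$ are the square-zero extensions $R\ltimes M$. We give a short self-contained proof, including the construction of $R\ltimes M$. It rests on one observation: the Leibniz formula for a norm is exact in every Tambara functor when at most one factor in each fibre is perturbed. Diagonal matrices reduce both directions of the theorem to this case.

## 1. Introduction

Fix a finite group $G$ and a map $S\to R$ of $G$-Tambara functors. Let $\mathcal T$ be the category of $S$-Tambara functors augmented to $R$.

**Theorem (Hill [Hi, Corollary 3.23]).** *The functor $M\mapsto R\ltimes M$ is an equivalence from $R$-modules to Mackey functor objects in $\mathcal T$. The augmentation ideal is a quasi-inverse.*

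**Previous work.** For $G=1$ this is the classical description of abelian group objects in augmented rings [Be, Qu]. Strickland [St, §14] constructed $R\ltimes M$ for every $G$, and showed that in general there are other abelian group objects. Hill found the notion that excludes them. Later work, such as [Wi, Ri], builds on his paper, and I know of no other proof of the theorem.

Apart from formal properties of transfers, the known proof has four ingredients:

1. Strickland's theorem that $R\ltimes M$ is a Tambara functor [St, Proposition 14.7], which Hill cites.
2. The vanishing of products in the augmentation ideal $I$ of an abelian group object.
3. The vanishing of the norms $N_H^K$, $H<K$, on $I$ for a Mackey functor object, deduced from (2) [Hi, Theorem 3.22].
4. The expansion of the norm of a sum [Ta, HM], needed to recover the whole Tambara structure from (2) and (3). This is implicit in [Hi, §3] and carried out in [Hi, §4].

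**What is new.** We replace all four ingredients by Lemma 1, which amounts to the ring identity $(a+b)c=ac+bc$, and two short applications of it.

* The axioms for $R\ltimes M$ are inherited from a product of Tambara functors already at hand. We never compute either side of an axiom.
* All products and norms in a Mackey functor object are obtained in one step, without first proving that anything vanishes.

The proof uses only the definitions and their standard elementary consequences. The norm formula (1) below is known from [St, Hi]. The idea of pushing a norm forward along an external transfer is Hill's, as is the formal Step 2 in §5, which we reprove. Section 6 deduces the other two theorems of Hill's introduction.

## 2. Definitions

All $G$-sets are finite. We write $f^*$ and $T_f$ for restriction and transfer.

**Tambara functors.** A Tambara functor [Ta] is a Mackey functor $R$ with functions $N_f\colon R(X)\to R(Y)$, for $f\colon X\to Y$, satisfying three axioms.

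* **(N1)** $N_{\mathrm{id}}=\mathrm{id}$ and $N_gN_f=N_{gf}$.
* **(N2)** Given $X\xrightarrow{f}Y\xleftarrow{g}V$, let $W=X\times_YV$, with projections $e\colon W\to X$ and $p\colon W\to V$. Then $g^*N_f=N_pe^*$.
* **(N3)** Given $X\xrightarrow{f}Y\xrightarrow{g}Z$, let $V$ be the set of pairs $(z,s)$ with $s$ a section of $f$ over $g^{-1}(z)$. Let $W=Y\times_ZV$, let $p\colon W\to V$ and $q\colon V\to Z$ be the projections, and put $e(y,z,s)=s(y)$. Then $N_gT_f=T_qN_pe^*$.

Together with the Mackey axioms, these are the defining relations of the category of polynomials used in [Hi]. Norms along fold maps make each $R(X)$ a commutative ring. For $f=(f_1,f_2)\colon X_1\sqcup X_2\to Y$ we have $N_f(a_1,a_2)=N_{f_1}(a_1)\,N_{f_2}(a_2)$.

An *$R$-module* is a Mackey functor $M$ with an $R(X)$-module structure on each $M(X)$ such that
$$f^*(am)=f^*a\cdot f^*m,\qquad T_f(f^*a\cdot m)=a\cdot T_fm,\qquad T_f(a\cdot f^*m)=T_fa\cdot m.$$

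For a $G$-set $U$, put $M_U=M(U\times-)$. The functor $U\times-$ preserves disjoint unions and the diagrams in (N2) and (N3), so $R_U$ is a Tambara functor. Restriction along the projections $\pi\colon U\times X\to X$ is a Tambara map $\pi^*\colon R\to R_U$, and it makes $M_U$ an $R$-module. For $u\colon U\to U'$, the transfers $T_{u\times X}$ form an $R$-linear map $u_+\colon M_U\to M_{U'}$.

**Mackey functor objects.** For $B\in\mathcal T$, put
$$F(U,B)=R\times_{R_U}B_U\in\mathcal T.$$
Thus $F(\varnothing,B)=R$ and $F(*,B)=B$, and $F(-,B)$ takes disjoint unions to products over $R$. We use the same notation for an $H$-set $U$, where $H\le G$, after restricting $S$, $R$ and $B$ to $H$. Here $B|_H=B(G\times_H-)$.

A *Mackey functor object* is a group-like $G$-commutative monoid for the powers $F(U,-)$; see [Hi, Definition 3.17] and [HH, Definition 3.8]. Explicitly, it is an object $B$ with Tambara maps
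$$\tau_u\colon F(U,B)\to F(U',B)$$
under $S|_H$ and over $R|_H$, for all $H\le G$ and all maps $u\colon U\to U'$ of $H$-sets, subject to these conditions.

* **(M1)** $\tau_u$ is functorial in $u$, and is reindexing when $u$ is bijective.
* **(M2)** $\tau_{u\sqcup v}=\tau_u\times_R\tau_v$.
* **(M3)** The $\tau_u$ are compatible with restriction to subgroups and with conjugation.
* **(M4)** The coinduction of $\tau_{H/K\to *}$ to $G$ (relative to $R$), followed by $\tau_{G/H\to *}$, is $\tau_{G/K\to *}$.
* **(M5)** The monoid structure $\tau_{*\sqcup *\to *}$ has an inverse.

Morphisms are maps in $\mathcal T$ that commute with every $\tau_u$.

## 3. The exact Leibniz formula

For $f\colon X\to Y$, let $p_1,p_2\colon (X\times_YX)\smallsetminus\Delta\to X$ be the projections. For $a\in R(X)$, put
$$D_f(a)=N_{p_1}p_2^*a\in R(X).$$
This is the product of $a$ over the *other* points of each fibre. For an $R$-module $M$ and $m\in M(X)$, put
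$$L_f(a,m)=\bigl(N_fa,\;T_f(D_f(a)\,m)\bigr)\in R(Y)\oplus M(Y).\tag{1}$$
The operation $L_f$ commutes with $1\oplus\varphi$ for every $R$-linear map $\varphi$.

An element of $M(X)$ is *supported on* a $G$-subset $A\subseteq X$ if its restriction to $X\smallsetminus A$ is zero. Restrictions take supports to their preimages, transfers take them to their images, and multiplication by scalars does not enlarge them. An element is *$f$-sparse* if it is supported on a $G$-subset on which $f$ is injective.

**Lemma 1.** *Let $B$ be any Tambara functor, let $f\colon X\to Y$, and let $a,b\in B(X)$. If $b$ is $f$-sparse, then*
$$N_f(a+b)=N_fa+T_f(D_f(a)\,b).$$

*Proof.* Let $b$ be supported on $A$, with $f|_A$ injective. We may check the identity separately over $f(A)$ and over its complement. Over the complement, $b=0$ and there is nothing to prove.

So assume that $X=Y\sqcup X'$, $f=(\mathrm{id},f')$, $a=(a_0,a')$ and $b=(b_0,0)$. By (N2), the restriction of $D_f(a)$ to $Y$ is $N_{f'}a'$. The identity therefore reads
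$$(a_0+b_0)\,N_{f'}a'=a_0\,N_{f'}a'+b_0\,N_{f'}a'.\qquad\square$$

Apply the lemma to the map $U\times f$. If $a\in B(X)$ and $b\in B(U\times X)$ is $(U\times f)$-sparse, we get the following identity in $B_U$:
$$N_f(\pi^*a+b)=\pi^*N_fa+T_f\bigl(\pi^*D_f(a)\cdot b\bigr).\tag{2}$$
An element supported on the graph of a map $U\to X$ is $(U\times f)$-sparse for every $f$.

The main example is a *diagonal matrix*. For $m\in M(X)$, put
$$\operatorname{diag}m=T_\Delta m\in M(X\times X)=M_X(X).$$
This is supported on the graph of the identity. If $c\colon X\to *$ is the constant map, then
$$c_+(\operatorname{diag}m)=m.\tag{3}$$

## 4. The square-zero extension

**Proposition 2.** *For every $R$-module $M$, the Mackey functor $R\oplus M$ with norms $L_f$ is a Tambara functor.*

*Proof.* We must check (N1)–(N3) on each element $(a,m)\in R(X)\oplus M(X)$.

Let $\delta=\operatorname{diag}1\in R_X(X)$. Multiplication by $m$, pulled back from the first factor, is an $R$-linear map $R_X\to M_X$ that sends $\delta$ to $\operatorname{diag}m$. By (3), its composite $\varphi$ with $c_+$ sends $\delta$ to $m$. All our operations commute with $1\oplus\varphi$, so we may assume that $M=R_X$ and $m=\delta$.

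Consider the isomorphism of Mackey functors
$$\Phi\colon R\oplus R_X\longrightarrow R\times R_X,\qquad (r,b)\longmapsto(r,\pi^*r+b).$$
Its target is a product of Tambara functors, so the axioms hold there. By (2), $\Phi L_h(r,b)=N_h\Phi(r,b)$ whenever $b$ is $(X\times h)$-sparse. It therefore suffices to check this sparseness for the input of every norm that occurs when an axiom is evaluated on $(a,\delta)$. There are three kinds of input.

* The input $(a,\delta)$. Its second entry is supported on the graph of the identity.
* The inputs $L_f(a,\delta)$ in (N1) and $T_f(a,\delta)$ in (N3). Their second entries are supported on the graph of $f$.
* The input $e^*(a,\delta)$ to the norm along $p$, in (N2) and (N3). Its second entry is supported on $\{(e(w),w):w\in W\}$. It is $(X\times p)$-sparse because $(e,p)\colon W\to X\times V$ is injective. Injectivity is clear in (N2), and follows in (N3) from $y=f(s(y))$. $\square$

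This Tambara functor is $R\ltimes M$. For a fold map, (1) gives the usual product
$$(a,m)(a',m')=(aa',\,am'+a'm).$$
Every $R$-linear map $\varphi$ induces a Tambara map $1\oplus\varphi$. In particular, $0\to M\to0$ induces $R\to R\ltimes M\to R$, so $R\ltimes M$ is an object of $\mathcal T$.

The summand $M$ has trivial norms, as in [St, Hi]:
$$L_f(0,m)=0\quad\text{if every fibre of $f$ has at least two points.}\tag{4}$$
Indeed, $f$ and $p_1$ are then surjective, and the norm of $0$ along a surjection is $0$ by (N3) with $X=\varnothing$.

## 5. Proof of the theorem

Suppose that $B\in\mathcal T$ has a section $R\to B$ in $\mathcal T$, and identify $R$ with its image. The kernel $I$ of the augmentation is an $R$-module. As Mackey functors,
$$B=R\oplus I,\qquad F(U,B)=R\oplus I_U,\tag{5}$$
where $(a,m)\in R\oplus I_U$ stands for $(a,\pi^*a+m)\in R\times_{R_U}B_U$.

### Step 1. $R\ltimes-$ is a fully faithful functor to Mackey functor objects

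For $B=R\ltimes M$, formula (1) shows that (5) is an identification of Tambara functors $F(U,B)=R\ltimes M_U$. Over each subgroup, put $\tau_u=1\oplus u_+$. These are Tambara maps under $S$ and over $R$, because $u_+$ is $R$-linear.

Conditions (M1)–(M3) are the corresponding properties of transfers. Coinduction takes $u_+$ to $(G\times_Hu)_+$, so (M4) follows from the functoriality of transfers. The inverse in (M5) is $1\oplus(-1)$. An $R$-linear map $\varphi$ commutes with transfers, so $1\oplus\varphi$ is a morphism of Mackey functor objects.

Conversely, a morphism $R\ltimes M\to R\ltimes M'$ preserves the augmentation and the section $\tau_{\varnothing\to *}$. Hence it is $1\oplus\varphi$ for a unique map of Mackey functors $\varphi$. It also preserves products, so $\varphi$ is $R$-linear.

### Step 2. In every Mackey functor object, $\tau_u=1\oplus u_+$

Let $B$ be a Mackey functor object, and form (5) using the section $\tau_{\varnothing\to *}$. The argument below applies equally with $G$ replaced by any subgroup.

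If a subgroup $K$ fixes $t\in U$, the decomposition $U=\{t\}\sqcup(U\smallsetminus t)$ makes $I|_K$ a summand of $I_U|_K$. Write $\iota_t$ for its inclusion and $\rho_t$ for its projection. Take $K$ to be the stabilizer $G_t$. Then a map of Mackey functors out of $I_U$ is determined by its composites with the $\iota_t$, and a map into $I_U$ is determined by its composites with the $\rho_t$.

(This is the standard fact that induction and coinduction agree. Explicitly, evaluate at a $G$-set $X$ and sum over orbit representatives $t$. The $\iota_t$ give $T_{\Delta\times X}$, which is a right inverse of the transfer $I_U(U\times X)\to I_U(X)$. The $\rho_t$ give $(\Delta\times X)^*$, which is a left inverse of the corresponding restriction.)

By (M2) and (M3), every $\rho_t$ kills the $I_U$-component of $\tau_{\varnothing\to U}$. Hence $\tau_{\varnothing\to U}(a)=(a,0)$. Since $\tau_u$ is a map over $R$ with $\tau_u\tau_{\varnothing\to U}=\tau_{\varnothing\to U'}$, it has the form $1\oplus\lambda_u$.

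By (M2), the inclusion of $\{t\}$ in $U$ has $\lambda_{\{t\}\to U}=\iota_t$. So (M1) and (M3) give, over $G_t$,
$$\lambda_u\iota_t=\iota_{u(t)}=u_+\iota_t.$$
Therefore $\lambda_u=u_+$.

### Step 3. In every Mackey functor object, $N_f=L_f$

Let $f\colon X\to Y$, $a\in R(X)$ and $m\in I(X)$. Since $\operatorname{diag}m$ is $(X\times f)$-sparse, equation (2) says that in $F(X,B)=R\oplus I_X$,
$$N_f(a,\operatorname{diag}m)=L_f(a,\operatorname{diag}m).$$
Apply $\tau_c=1\oplus c_+\colon F(X,B)\to B$. It commutes with $N_f$ because it is a Tambara map, and with $L_f$ because $c_+$ is $R$-linear. By (3),
$$N_f(a,m)=L_f(a,m).$$

Thus $B=R\ltimes I$ as Tambara functors over $R$. The maps from $S$ agree because the section is a map under $S$. The maps $\tau_u$ agree by Step 2. So $R\ltimes-$ is essentially surjective, with quasi-inverse $B\mapsto I$. This proves the theorem. $\blacksquare$

Steps 2 and 3 did not use (M5), so every $G$-commutative monoid in $\mathcal T$ is group-like.

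## 6. Derivations and differentials

This section is not needed for the theorem. It recovers Hill's other two results from formula (1).

Let $C\in\mathcal T$ have augmentation $\varepsilon$, and let $M$ be an $R$-module. A *genuine $S$-derivation* [Hi, Definition 4.1] is a map of Mackey functors $d\colon C\to M$ that vanishes on $S$ and satisfies
$$d(N_fb)=T_f\bigl(D_f(\varepsilon b)\,db\bigr)\tag{6}$$
when $f$ is a fold map or a projection $G/H\to G/K$. For fold maps this is the ordinary Leibniz rule.

**Corollary 3 (Hill).** *The maps $C\to R\ltimes M$ in $\mathcal T$ are exactly the pairs $(\varepsilon,d)$ with $d$ a genuine $S$-derivation.*

*Proof.* By (1), equation (6) says that $(\varepsilon,d)$ commutes with $N_f$. The Leibniz rule gives $d(1)=0$. Every norm is built from restrictions, finite products and norms along projections $G/H\to G/K$, so these cases suffice. Finally, $(\varepsilon,d)$ is a map under $S$ exactly when $d$ vanishes on $S$. $\square$

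For the last result we follow Hill's argument. Let $E=R\,\square_S\,R$ be the pushout of Tambara functors, with inclusions $j_1,j_2\colon R\to E$. Let $I$ be the kernel of the multiplication $E\to R$, and write $E=R\oplus I$ using $j_1$. Let $I^{>1}$ be the $R$-submodule generated by the norms $N_fm$ with $m\in I$ and all fibres of $f$ of size at least two. Put $\Omega=I/I^{>1}$.

**Corollary 4 (Hill).** *Composition with $j_2-j_1\colon R\to\Omega$ is a natural bijection from $\operatorname{Hom}_R(\Omega,M)$ to the set of genuine $S$-derivations $R\to M$.*

*Proof.* By Corollary 3 and the pushout property, derivations $d$ correspond to Tambara maps $1\oplus\varphi\colon E\to R\ltimes M$. Here $\varphi\colon I\to M$ is $R$-linear and $d=\varphi\circ(j_2-j_1)$. So we must show that, for $R$-linear $\varphi$, the map $1\oplus\varphi$ preserves norms if and only if $\varphi(I^{>1})=0$.

Necessity follows from (4). For sufficiency, apply (N3) to $X\sqcup X\to X\xrightarrow{f}Y$. For $a\in R(X)$ and $m\in I(X)$, this writes $N_f(a+m)$ as a transfer from the $G$-set of pairs $(y,A)$ with $A\subseteq f^{-1}(y)$. The element transferred is the norm of $m$ over $A$ times the norm of $a$ over the rest of the fibre.

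The part with $|A|=0$ contributes $N_fa$. The part with $|A|=1$ contributes $T_f(D_f(a)m)$. The rest lies in $I^{>1}$. So if $\varphi(I^{>1})=0$, then $1\oplus\varphi$ sends $N_f(a+m)$ to $L_f(a,\varphi m)$, as required. $\square$
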